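\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\def\R{{\mathrm R}}\def\B{{\bf B}}\def\Q{{\bf Q}}\def\Z{{\bf Z}}
\newcommand{\sff}{\mathcal F}\newcommand{\sg}{\mathcal G}\newcommand{\so}{\mathcal O}
\newcommand{\sd}{\mathcal D}\newcommand{\sa}{\mathcal A}\newcommand{\sy}{\mathcal Y}
\newcommand{\stt}{\mathcal T}\newcommand{\scc}{\mathcal C}\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Hhom}{\mathcal{H}om}
\newcommand{\QCoh}{\mathrm{QCoh}}\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\Perf}{\mathrm{Perf}}\newcommand{\sPerf}{\mathrm{sPerf}}
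\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Solid sheaves as Topological Vector Spaces]{Solid sheaves on the Fargues--Fontaine curve as Topological Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Colmez and Nizio{\l} embedded perfect complexes on the Fargues--Fontaine curve fully faithfully into Topological Vector Spaces. We extend this to all solid quasi-coherent sheaves, over any finite-dimensional affinoid perfectoid base, and show that the extension fails in infinite dimension. The sheaves whose image comes from the pro-\'etale site are exactly the nuclear ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$, and let $C$ be the completed algebraic closure of a complete discretely valued extension of $\Q_p$ with perfect residue field. For an affinoid perfectoid space $S$ over $C$, let $X_S$ be the Fargues--Fontaine curve of $S^\flat$.

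Relative cohomology turns a complex on $X_S$ into a Vector Space, that is, a complex of $\underline\Q_p$-sheaves on the big pro-\'etale site of $S$. Le Bras \cite{LB} described Banach--Colmez spaces in this way, and Ansch\"utz--Le Bras \cite[Cor.~3.10]{AnLB} proved that the construction is fully faithful on perfect complexes. To keep track of topologies, Colmez and Nizio{\l} \cite{CN} use the category $\underline\sd(S,\Q_{p,\Box})$ of Topological Vector Spaces: enriched presheaves of solid $\underline\Q_p$-modules on strictly totally disconnected spaces over $S$. They study three functors
\begin{gather*}
\R\tau_*:\QCoh(X_S)\to\underline\sd(S,\Q_{p,\Box}),\qquad \sff\mapsto\{Y\mapsto\R\Gamma(X_Y,\sff_Y)\},\\
\R\tau'_*:\Nuc(X_S)\to\sd(S_{\text{pro\'et}},\Q_p),\qquad
\R\pi_*:\sd(S_{\text{pro\'et}},\Q_p)\to\underline\sd(S,\Q_{p,\Box}).
\end{gather*}
Their main theorem \cite[Th.~1.1]{CN} says, for $S$ strictly totally disconnected, that $\R\pi_*$ is fully faithful, that $\R\tau_*$ is fully faithful on perfect complexes (in both cases compatibly with internal $\Hom$'s), and that $\R\pi_*\R\tau'_*\simeq\R\tau_*$ on nuclear sheaves.

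The sheaves attached to non-proper varieties are usually not perfect, and they have so far been treated case by case. Those representing compactly supported pro-\'etale cohomology are handled in \cite{CGN} and \cite{ALBM} by means of $p$-adic comparison theorems. Several period sheaves are added in \cite{CGLN} by explicit computations. We show here that no condition on the sheaves is needed.

We also allow more bases. Say that $S$ has \emph{dimension $\le d$} if there is a map $S^\flat\to S_0$ to a totally disconnected perfectoid space such that, for every rank one point $z$ with image $s$, the residue field of $K(z)^\circ$ has transcendence degree $\le d$ over that of $K(s)^\circ$. If this holds for some $d$, we call $S$ \emph{finite-dimensional}. Strictly totally disconnected spaces are finite-dimensional, and so are affinoid perfectoid spaces pro-\'etale over a rigid variety over $C$. Let $c_0$ be the Banach space of null sequences in $\Q_p$.

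\begin{theorem}\label{main}
Let $S$ be a finite-dimensional affinoid perfectoid space over $C$.
\begin{enumerate}
\item {\rm(Solid fully-faithfulness)} The functor $\R\tau_*$ is fully faithful on all of $\QCoh(X_S)$. More precisely, for $\sff,\sg\in\QCoh(X_S)$, the map of solid complexes
$$c_{\sff,\sg}:\R\uHom_{X_S}(\sff,\sg)\to\R\uHom_S(\R\tau_*\sff,\R\tau_*\sg)$$
is a quasi-isomorphism, and $\R\Hhom_S(\R\tau_*\sff,\R\tau_*\sg)$ has value $\R\uHom_{X_Y}(\sff_Y,\sg_Y)$ at $Y$. If $\sff$ is compact, for instance perfect, and $\sg$ is arbitrary, then the map
\begin{equation}\label{internal}
\R\tau_*\R\Hhom_{X_S}(\sff,\sg)\to\R\Hhom_S(\R\tau_*\sff,\R\tau_*\sg)
\end{equation}
is a quasi-isomorphism.
\item {\rm(Nuclear fully-faithfulness)} The functor $\R\tau'_*$ is fully faithful on $\Nuc(X_S)$. Its essential image is generated under colimits and shifts by the two sheaves $\underline{c_0}$ and $c_0\widehat\otimes_{\Q_p}\mathbb G_a$.
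\item {\rm(Characterization of nuclear sheaves)} For $\sff\in\QCoh(X_S)$, the object $\R\tau_*\sff$ is in the essential image of $\R\pi_*$ if and only if $\sff$ is nuclear.
\end{enumerate}
\end{theorem}

The proof takes the case of perfect complexes as input. We first let $\sg$ be arbitrary and $\sff=\so(1)$. The Banach--Colmez space of $\so(1)$ is a perfectoid disc, and we use its Breen--Deligne resolution; such resolutions are also the tool of \cite{LB} and \cite{CGLN}. Two facts are then needed: pro-\'etale descent for arbitrary solid modules, and a uniform bound on the Tor-dimension of Banach modules over period rings. Ampleness of $\so(1)$ next gives all nuclear $\sff$. Finally, the nuclear case shows that maps into $\R\tau_*\sg$ do not see the solidification in the definition of $\sff_Y$, and this gives all $\sff$.

\begin{remark}
(1) Neither restriction in Theorem \ref{main} can be dropped. Over the infinite-dimensional perfectoid polydisc, $\R\tau_*$ kills a nonzero nuclear sheaf (Example \ref{cube}). The map \eqref{internal} fails to be a quasi-isomorphism for some nuclear $\sff$, already over $\Spa C$ (Example \ref{dual}).

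(2) The idea of deducing descent from Tor-dimension bounds in finite transcendence degree comes from Mann \cite{Mann}. Ansch\"utz--Mann \cite{AM} prove $v$-descent for a completed variant of solid modules. The functor $\R\tau_*$ is built from the uncompleted modules of Andreychev \cite{And}, so we prove the descent statement that we need directly.
\end{remark}

\subsubsection*{Organization of the paper}
Section 2 describes pullbacks, pushforwards and generators for solid sheaves on the curve. Section 3 proves the Tor-dimension bounds and descent. Section 4 contains the proof of Theorem \ref{main} and the examples.

\subsubsection*{Notation and conventions}
We keep the set-theoretic conventions of \cite{CN}. We write $\Perf_S$ for affinoid perfectoid spaces over $S$ and $\sPerf_S$ for the strictly totally disconnected ones. For $Z\in\Perf_C$ we write $Z^\flat=\Spa(R_Z,R_Z^+)$, and we freely identify $Z$ with its tilt. Set $\varpi=p^\flat$. Categories are $\infty$-categories, degrees are cohomological, and tensor products are derived and solid. For a solid ring $B$, $\sd(B)$ is the category of $B$-modules in $\sd(\mathrm{Solid})$. The letter $T$ denotes a profinite set, taken extremally disconnected when we evaluate at it.

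\section{Solid sheaves on the Fargues--Fontaine curve}
In this section $S\in\Perf_C$ is arbitrary. We write the basic operations on $\QCoh(X_S)$ in terms of solidification at single elements, and then find generators.

\subsection{Solid modules}
We use the following standard facts.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} \cite[Lecture VIII]{Cond}. For $b\in B$, call $N\in\sd(B)$ \emph{$b$-solid} if it is $\Z[x]_\Box$-complete for $x\mapsto b$. The localization onto such objects is
$$L_bN=\R\uHom_{\Z[x]}\big(\Z((x^{-1}))/\Z[x],N\big)[1].$$
This is the cone of an endomorphism of $\R\uHom(\prod_{\bf N}\Z,N)$. So $L_b$ has amplitude $[-1,0]$ and commutes with limits, colimits, restriction of scalars and the other $L_{b'}$. For a set $\Sigma\subset B$, the localization $L_\Sigma$ is the filtered colimit of the finite composites of the $L_b$, $b\in\Sigma$.
\item\label{S2} \cite[Prop.~3.32]{And}. If $B$ is a complete Huber ring and $\Sigma\subset B^\circ$, the $\Sigma$-solid objects form $\sd((B,B^+)_\Box)$, where $B^+$ is the smallest ring of integral elements containing $\Sigma$.
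\item\label{S3} \cite[Prop.~5.35]{And}, \cite[Th.~1.3]{AM}. An object $V\in\sd(\Q_p)$ is nuclear if and only if $\scc(T,\Q_p)\otimes V\simeq\R\uHom(\Z[T],V)$ for all $T$. Nuclear objects are generated under colimits and shifts by Banach spaces, hence by $c_0$. For $V$ nuclear, $-\otimes_{\Q_p}V$ commutes with $\R\uHom(\Z[T],-)$, hence with $L_b$. By the bar resolution, so does $-\otimes_BN$ for a Banach module $N$ over a Banach $\Q_p$-algebra $B$. In particular a $(B,B^+)_\Box$-module is nuclear if and only if it is nuclear over $\Q_p$.
\item\label{S4} \cite[Lemma 1.5.26]{Ked}, \cite[Sec.~4]{And}. Let $(B,B^+)$ be a stably uniform Huber pair over $\Q_p$, let $a,b$ generate the unit ideal, and let $U=\{|a|\le|b|\}$. Multiplication by $bx-a$ is a closed embedding of $B\langle x\rangle$, so
$$\so(U)\simeq B[1/b]\otimes_{\Q_p[x]}\Q_p\langle x\rangle,\qquad x\mapsto a/b.$$
This is an idempotent $B$-algebra, and restriction to $U$ is $M\mapsto L_{a/b}(M[1/b])$.
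\end{enumerate}
We also use analytic descent for solid modules \cite[Th.~4.1]{And} and the fact that nuclearity is local \cite[Sec.~5]{And}.

\subsection{Pullbacks and pushforwards}
Intervals $I=[s,r]\subset(0,\infty)$ have rational endpoints. For $Z\in\Perf_C$, let
$$\sy_{Z,I}=\{|p|^r\le|[\varpi]|\le|p|^s\}=\Spa(\B_{Z,I},\B_{Z,I}^+),\qquad\sa_{Z,I}=(\B_{Z,I},\B^+_{Z,I})_\Box$$
be the usual chart of $X_Z$ and its analytic ring. Choose $m\ge1$ with $ms,mr\in\Z$, and set $f_I=[\varpi]^m/p^{ms}$ and $g_I=p^{mr}/[\varpi]^m$.

Give $W(R_Z^+)$ its \emph{$p$-adic} topology and set $P_Z=W(R_Z^+)[1/p]$. This Banach algebra is sousperfectoid, since it becomes perfectoid over the completion of $\Q_p(p^{1/p^\infty})$. Comparing universal properties, we see that $\sy_{Z,I}$ is the rational subset $\{|f_I|\le1,\,|g_I|\le1\}$ of $\Spa(P_Z,W(R_Z^+))$. By \ref{S4}, $\B_{Z,I}$ is an idempotent $P_Z$-algebra, and $\B_{Z,I}\simeq\B_{S,I}\otimes_{P_S}P_Z$ for $Z\in\Perf_S$. Restriction from $I$ to $J\subset I$ is $L_{f_J}L_{g_J}$.

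Write $L_Z$ for $L_{W(R_Z^+)}$. For $M\in\sd(\sa_{S,I})$, let $M(Z)$ be its pullback to $\sa_{Z,I}$. By \ref{S3}, $M\otimes_{\B_{S,I}}\B_{Z,I}$ is still $\B_{S,I}^+$-solid. Thus \ref{S2} gives
\begin{equation}\label{pull}
M(Z)\simeq L_Z(M\otimes_{\B_{S,I}}\B_{Z,I})\simeq L_Z(M\otimes_{P_S}P_Z).
\end{equation}
Say that $\Sigma\subset R_Z^+$ \emph{generates $Z$ over $S$} if $R_Z^+$ is the integral closure of $R_S^+[\Sigma]+R_Z^{\circ\circ}$. In that case
\begin{equation}\label{pull2}
M(Z)\simeq L_{[\Sigma]}(M\otimes_{\B_{S,I}}\B_{Z,I}),
\end{equation}
where $[\Sigma]$ is the set of Teichm\"uller lifts. Indeed, the preimage in $W(R_Z^+)$ of a ring of integral elements of $\B_{Z,I}$ is integrally closed and contains $pW(R_Z^+)$ and $[R_Z^{\circ\circ}]$. If it contains $W(R_S^+)$ and $[\Sigma]$, it is therefore everything.

Let $j_I:\sy_{S,I}\to X_S$ be the projection and put $\sff_I=j_I^*\sff$. Frobenius gluing gives a fiber sequence
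\begin{equation}\label{triangle}
\sff\to j_{[1,p],*}\sff_{[1,p]}\to j_{[1,1],*}\sff_{[1,1]}.
\end{equation}
The space $\sy_{S,I}\times_{X_S}\sy_{S,J}$ is the finite disjoint union of the nonempty $\sy_{S,I\cap p^{-n}J}$, and
\begin{equation}\label{push}
(j_{I,*}M)_J\simeq\bigoplus_n\varphi^n_*\big(M|_{\sy_{S,I\cap p^{-n}J}}\big).
\end{equation}
To see this, note that the right side is compatible with shrinking $J$, by \ref{S1} and \ref{S4}. So it defines an object of $\QCoh(X_S)$, which has the required universal property by analytic descent. Set $\so_I=j_{I,*}\so$.

\begin{lemma}\label{pushlemma}
The functor $j_{I,*}$ commutes with pullback along $X_Z\to X_S$, and $\so_I$ is nuclear. For $M\in\sd(\sa_{S,I})$, the map $M\otimes_{\B_{S,I}}\so_I\to j_{I,*}M$ is a quasi-isomorphism, the tensor product being formed through the action of $\sd(\Q_p)$ on $\QCoh(X_S)$.
\end{lemma}
\begin{proof}
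The first two claims follow from \eqref{push} and \eqref{pull}. For the last one, restrict to $\sy_{S,J}$ and put $J'=p^{-n}J$. The $n$-th summand of the source is $L_{\B^+_{S,J'}}(M\otimes_{\B_{S,I}}\B_{S,I\cap J'})$. It is also $\B^+_{S,I}$-solid by \ref{S3}, hence $\B^+_{S,I\cap J'}$-solid by \ref{S2}. So it is the restriction of $M$ to $\sy_{S,I\cap J'}$.
\end{proof}

\subsection{Generators}
The next lemma is a form of GAGA. Its proof follows the pattern of Clausen--Scholze \cite{CS}; see also the appendix of \cite{LH}.

\begin{lemma}\label{ample}
Let $\sff\in\QCoh(X_S)$. If $\R\Gamma(X_S,\sff(n))\in\sd(\Q_p)$ is zero (resp.\ nuclear) for all $n\in\Z$, then $\sff$ is zero (resp.\ nuclear).
\end{lemma}
\begin{proof}
Consider the sections of $\so(1)$
$$t=\sum_{k\in\Z}p^{-k}[\varpi^{p^k}],\qquad t'=\sum_{k\in\Z}p^{-k}[\varpi^{(p+1)p^k}],$$
and put $\mu(\rho)=\min_k(p^k\rho-k)$. Take a rank one point of radius $\rho$, that is, with $|[\varpi]|=|p|^\rho$. There $|t|=|p|^{\mu(\rho)}$ unless $(p-1)\rho\in p^\Z$, and $|t'|=|p|^{\mu((p+1)\rho)}$ unless $(p^2-1)\rho\in p^\Z$. The two sets of exceptional radii are disjoint, so $t$ and $t'$ have no common zero.

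The continuous function $\delta(\rho)=\mu(\rho)-\mu((p+1)\rho)$ has corners, so it is not constant. Choose non-exceptional $\rho_1,\rho_2$ and integers $l$ and $m\ge1$ with $\delta(\rho_1)<l/m<\delta(\rho_2)$. Put $s_1=t^m$ and $s_2=p^lt'^m$. The open sets $U_1=\{|s_1|\le|s_2|\}$ and $U_2=\{|s_2|\le|s_1|\}$ cover $X_S$. The set $U_i$ is quasi-compact and has no point of radius $\rho_i$. It is therefore a rational subset of $\sy_{S,J}$ for some $J\subset(\rho_i,p\rho_i)$, and in particular it is affinoid.

Applying \ref{S4} on the two charts in \eqref{triangle}, we get
$$\R\Gamma(U_1,\sff)\simeq L_{s_1/s_2}\Big(\colim_{k}\R\Gamma(X_S,\sff(km))\Big),$$
with transition maps given by $s_2$. This is zero (resp.\ nuclear) by \ref{S1} and \ref{S3}. The same holds for $U_2$.
\end{proof}

\begin{corollary}\label{gen}
The category $\QCoh(X_S)$ is compactly generated by the $\Q_p[T]^\Box\otimes\so(n)$. The category $\Nuc(X_S)$ is generated under colimits and shifts by $c_0\otimes\so$ and $c_0\otimes\so(1)$, and also by $c_0\otimes\so$ and $c_0\otimes i_{\infty,*}\so_S$.
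\end{corollary}
\begin{proof}
By \eqref{triangle}, $\R\Gamma(X_S,-)$ preserves colimits and nuclear objects. The first claim thus follows from Lemma \ref{ample}. By \ref{S3} and the same lemma, a nuclear sheaf that is right orthogonal to all $c_0\otimes\so(n)$ is zero, so these objects generate $\Nuc(X_S)$. We conclude with the exact sequences $0\to\so(n)\to\so(n+1)\to i_{\infty,*}\so_S\to0$.
\end{proof}

\section{Descent in finite dimension}
Here we show that a solid module is determined by its pullbacks to strictly totally disconnected spaces. Throughout, $S$ has dimension $\le d$ over the totally disconnected space $S_0=\Spa(R_0,R_0^+)$. This condition passes to affinoid pro-\'etale spaces over $S$, and it does not depend on the ring of integral elements.

\subsection{Normalization}
We begin by bounding, locally, the number of generators.

\begin{lemma}\label{noether}
Let $Z$ have dimension $\le d$ over $S_0$, and let $\Sigma\subset R_Z^+$ be finite. There is a finite rational cover of $Z$ in which every intersection of one or more members has the following properties.
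\begin{enumerate}
\item It has the form $Z_h=\{|h|=1\}$ with $h\in R_0^+[\Sigma]$.
\item There is a set $\Theta\subset R_0^+[\Sigma,1/h]$ of at most $d+2$ elements such that every $a\in\Sigma\cup\{1/h\}$ satisfies $\chi_a(a)\in R_{Z_h}^{\circ\circ}$ for some monic polynomial $\chi_a$ over $R_0^+[\Theta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=R_0^+/R_0^{\circ\circ}$, and let $A$ be the image of $R_0^+[\Sigma]$ in $R_Z^+/R_Z^{\circ\circ}$. We claim that the fibers of $\Spec A\to\Spec k$ have dimension $\le d$. Let $R'$ be the integral closure of $R_0^+[\Sigma]+R_Z^{\circ\circ}$ in $R_Z$. A prime $\mathfrak q$ of $A$, lying over $\mathfrak p\subset k$, lifts to an open prime of $R'$. That prime is the center of a point $z\in\Spa(R_Z,R')$; let $s\in S_0$ be its image. Since $S_0$ is totally disconnected, $\kappa(\mathfrak p)$ is the residue field of $K(s)^+$. The field $\kappa(\mathfrak q)$ embeds in the residue field of $K(z)^+$. The latter has transcendence degree $\le d$ over $\kappa(\mathfrak p)$, by the hypothesis at the rank one generalization of $z$. This proves the claim.

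So $\Spec A$ is locally quasi-finite over an affine space of dimension $\le d$ over $k$ \cite[Tag 00QE]{Stacks}. By Zariski's main theorem \cite[Tag 00Q9]{Stacks}, it is covered by finitely many $D(h_i)$ such that $A[1/h_i]$ is integral over $k[\Theta_i]$. Here $\Theta_i$ consists of at most $d$ coordinates and the inverse of one more element. Lift the $h_i$ to $R_0^+[\Sigma]$. The $Z_{h_i}$ cover $Z$, and for $h=h_{i_0}\cdots h_{i_m}$ we take for $\Theta$ a lift of $\Theta_{i_0}\cup\{1/h\}$.
\end{proof}

\subsection{Tor-dimension}
Put $R^+=R_S^+$ and $\mm=R_S^{\circ\circ}$, a flat idempotent ideal. In the next proposition rings and modules carry no topology.

\begin{proposition}\label{almost}
If $Q$ is an $R^+$-module killed by a power of $\varpi$, then $\mm\otimes_{R^+}Q$ has flat dimension $\le2d+9$.
\end{proposition}
\begin{proof}
Call a complex $N$ of $R^+$-modules \emph{torsion} if $N[1/\varpi]=0$. For such $N$ and a rational subset $U\subset S$, put $N^a(U)=\mm\otimes_{R^+}N\otimes_{R^+}R_U^+$. By almost acyclicity of $\so^+$ \cite[Th.~6.3]{Sch12}, $N^a$ is a sheaf.

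\smallskip
{\bf Step 1.} \emph{If $N\in\sd^{\ge0}$ then $N^a(U)\in\sd^{\ge-d-4}$.}
Call $Z'\subset Z$ \emph{simple} if $Z'=\{|a|\le|b|\}$, where $a,b\in R_Z^+$ and one of them is a power of $\varpi$. Then $R_{Z'}^+$ is almost isomorphic to the $\varpi$-adic completion of the perfect ring
$$A'=R_Z^+[x^{1/p^\infty}]/\big((bx-a)^{1/p^\infty}\big);$$
see \cite[Lemma 6.4]{Sch12}. The completion does not affect tensor products with torsion complexes, since a perfect ring has bounded $\varpi$-torsion. In a perfect ring an ideal $(y^{1/p^\infty})$ is flat \cite[proof of Lemma 3.16]{BS}, so $A'$ has flat dimension $\le1$ over $R_Z^+$. Thus a simple localization lowers the bound by at most one.

Write $U=\{|a_1|,\dots,|a_m|\le|b|\ne0\}$. It lies in $Z_1=\{|\varpi^n|\le|b|\}$ for some $n$, and is defined there by $|a|\le1$ for $a\in\Sigma=\{a_i/b\}$. Apply Lemma \ref{noether} to $(U,\Sigma)$. Since $N^a$ is a sheaf, it suffices to bound $N^a(U_h)$. The polynomial $h$ defines a function on $Z_1$, and the elements of $\Theta$ define functions on $Z_2=\{|h|\ge1\}\subset Z_1$. Let $Z_3\subset Z_2$ be the locus where $|\theta|\le1$ for all $\theta\in\Theta$. It is obtained from $S$ by at most $d+4$ simple localizations.

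On $Z_3$, the inequality $|\chi_a(a)|\le1$ implies $|a|\le1$. So $U_h$ is the set of points of $Z_3$ where all $\chi_a(a)$, $a\in\Sigma$, are topologically nilpotent. This set is stable under specialization. Being quasi-compact and open, it is closed in $Z_3$. Hence $N^a(U_h)$ is a direct summand of $N^a(Z_3)\in\sd^{\ge-d-4}$.

\smallskip
{\bf Step 2.} \emph{Passage to stalks.}
For any torsion $N$, the sheaf $N^a$ is the limit of the $(\tau^{\ge-n}N)^a$, which are bounded below by Step 1. So $N^a$ is hypercomplete. Its stalk at $z$ is $\mm\otimes_{R^+} N\otimes_{R^+} K(z)^+$.

Let $Q'$ be any $R^+$-module and $Q''\in\sd^{\ge0}$ the fiber of $Q'\to Q'[1/\varpi]$. Take $N=Q\otimes_{R^+}Q'\simeq Q\otimes_{R^+}Q''$. Then $N^a_z\simeq Q^a_z\otimes_{K(z)^+}Q''^a_z$. This lies in $\sd^{\ge-2d-9}$ by Step 1, since a valuation ring has weak dimension $\le1$. By hypercompleteness, $N^a(S)\in\sd^{\ge-2d-9}$.
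\end{proof}

\begin{proposition}\label{tor}
Let $B=\B_{S,I}$ and $e=2d+10$. For every Banach $B$-module $N$, the functor $N\otimes_B-$ on $\sd(B)$ has amplitude in $[-e,0]$.
\end{proposition}
\begin{proof}
Put $W=W(R^+)$, and choose a bounded open $B^+$-submodule $N_0\subset N$. Then $Q=N_0/p$ is a discrete $R^+$-module killed by a power of $\varpi$. Since $B$ is idempotent over $W$, we have $N\otimes_BM\simeq(N_0\otimes_WM)[1/p]$. We show that the right side lies in $\sd^{\ge-e}$ for every solid $W$-module $M$ in degree $0$.

Recall that the solid tensor product over $\Z$ of two bounded above derived $p$-complete complexes is derived $p$-complete (\cite[Prop.~2.12.10]{Mann}, \cite[App.~A]{Bos}). By filtered colimits we may assume that $M$ is the cokernel of a map between modules of the form $H^0(W\otimes\prod\Z_p)$. Then $M$ is derived $p$-complete. By the bar resolution, so is $E=N_0\otimes_WM$.

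We have $E/p\simeq Q\otimes_{R^+}(R^+\otimes_WM)$ and $R^+\otimes_WM\in\sd^{\ge-1}$. Flat discrete modules are filtered colimits of free ones, so they are flat for the solid tensor product. By Proposition \ref{almost}, $H^i(E/p)$ is therefore killed by $\mm$ for $i<-e$. For such $i$, $H^i(E/p^n)$ is killed by $[\varpi^{1/p^k}]^n$ for every $k$, hence by $[\varpi]$. By the Milnor sequence, $H^i(E)$ is killed by $[\varpi]^2$. As $[\varpi]$ is invertible on $N$, we get $H^i(E)[1/p]=0$.
\end{proof}

Write $\sigma^{<n}$ and $\sigma^{\ge n}$ for stupid truncations.

\begin{corollary}\label{tot}
Let $K^\bullet$ be a complex of Banach $B$-modules in degrees $\ge0$ that is exact in large degrees. For every $M\in\sd(B)$ we have $M\otimes_BK^\bullet\simeq\lim_nM\otimes_B\sigma^{<n}K^\bullet$.
\end{corollary}
\begin{proof}
For large $n$, $\sigma^{\ge n}K^\bullet$ is quasi-isomorphic to a Banach module placed in degree $n$. It suffices to show that
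$$H^i(M\otimes_B\sigma^{\ge n+e+1}K^\bullet)\to H^i(M\otimes_B\sigma^{\ge n}K^\bullet)$$
is zero for such $n$. The source vanishes for $\tau^{\ge i-n}M$ by Proposition \ref{tor}. So every class comes from $\tau^{<i-n}M$, for which the target vanishes.
\end{proof}

\subsection{Descent}
\begin{theorem}\label{descent}
For $S$ finite-dimensional and $M\in\sd(\sa_{S,I})$, the map
$$M\to\lim_{Y\in\sPerf_S}M(Y)$$
is a quasi-isomorphism.
\end{theorem}
\begin{proof}
{\bf Step 1.} \emph{Reduction to one cover.}
We use the construction of \cite[Lemma 7.18]{SchD}. Put $S^{(0)}=S$, let $S^{(n+1)}$ be the fiber product of all affinoid \'etale covers of $S^{(n)}$, and let $\wt S=\lim_nS^{(n)}$. Then $\wt S$ is strictly totally disconnected, and $\wt S\to S$ is affinoid pro-\'etale, surjective and universally open. Every $Y\in\sPerf_S$ maps to $\wt S$, because \'etale covers of $Y$ split. The terms $\wt S_n$ of the \v Cech nerve are strictly totally disconnected \cite[Lemma 7.19]{SchD}. So the limit in the theorem is $\mathrm{Tot}\,M(\wt S_\bullet)$.

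\smallskip
{\bf Step 2.} \emph{Finitely generated spaces.}
Consider the category of those $Z\in\Perf_S$ that are generated over $S$ by a finite set. It has fiber products. Give it the topology generated by the following two classes of covers, both stable under base change:
\begin{enumerate}[label=(\alph*)]
\item finite rational covers;
\item surjections $Z'\to Z$ such that $Z'$ is generated over $Z$ by the empty set.
\end{enumerate}
We claim that $M(-)$ is a sheaf. For (a) this is analytic descent. For (b), the complex $\B_{Z,I}\to\B_{Z'_\bullet,I}$ is exact by $v$-acyclicity \cite[proof of Prop.~II.2.1]{FS}. Corollary \ref{tot} gives
$$M\otimes_{\B_{S,I}}\B_{Z,I}\simeq\mathrm{Tot}(M\otimes_{\B_{S,I}}\B_{Z'_\bullet,I}).$$
A finite set $\Sigma$ generating $Z$ also generates each $Z'_n$, and $L_{[\Sigma]}$ commutes with limits. The claim follows from \eqref{pull2}.

Every \'etale cover of $S$ is refined by a cover in this topology. Indeed, after a rational cover it is refined by a surjective open subspace of a finite \'etale space. After a finite \'etale cover, which is of type (b), this becomes an open cover.

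For finite $\Sigma\subset R^+_{\wt S}$, let $\wt S_\Sigma$ be the space with Tate ring $R_{\wt S}$ that is generated over $S$ by $\Sigma$. We claim that $\wt S_\Sigma\to S$ is a cover. There is a factorization $\wt S\to U\to S$, with $U$ affinoid \'etale, such that $\Sigma\subset R_U^++R_{\wt S}^{\circ\circ}$. The image $U'\subset U$ of $\wt S$ is open, by universal openness, and it is an \'etale cover of $S$. Let $\wt U$ be the space with Tate ring $R_{\wt S}$ generated over $U$ by the empty set. For any finitely generated $Z$ with a map to $U'$, the map $Z\times_U\wt U\to Z$ is of type (b), and its source maps to $\wt S_\Sigma$. This proves the claim, and so
\begin{equation}\label{finite}
M\simeq\mathrm{Tot}\,M(\wt S_{\Sigma,\bullet}).
\end{equation}

\smallskip
{\bf Step 3.} \emph{Passage to the colimit.}
The spaces $\wt S_{\Sigma,n}$ and $\wt S_n$ have the same Tate ring, and $R^+_{\wt S_n}$ is the union of the $R^+_{\wt S_{\Sigma,n}}$. By \eqref{pull}, $M(\wt S_n)\simeq\colim_\Sigma M(\wt S_{\Sigma,n})$.

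Suppose first that $M\in\sd^{\ge0}$. The space $Z=\wt S_{\Sigma,n}$ has dimension $\le d$ over $S_0$. Apply Lemma \ref{noether} to a finite set generating it over $S$. Each $Z_h$ is then generated over $S$ by at most $d+2$ elements. By \eqref{pull2} and Proposition \ref{tor}, $M(Z_h)\in\sd^{\ge-e-d-2}$. The same bound follows for $M(Z)$. It is independent of $n$ and $\Sigma$, so the colimit over $\Sigma$ commutes with the totalization in \eqref{finite}. This proves the theorem for $M$ bounded below.

Pullback is right $t$-exact, so $M(Y)\simeq\lim_n(\tau^{\ge-n}M)(Y)$ for all $M$ and $Y$. The general case follows.
\end{proof}

\section{Fully-faithfulness results}
We now prove Theorem \ref{main}, first over strictly totally disconnected bases and then in general. We abbreviate $\R\tau_*$ to $\tau$ and $\underline\sd(S,\Q_{p,\Box})$ to $\stt_S$.

\subsection{The projection functor}
\subsubsection{Topological Vector Spaces}
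We recall what we need from \cite[Sec.~3, Sec.~4.1.1]{CN}. For any $S\in\Perf_C$, $\stt_S$ is the derived category of enriched presheaves of solid $\underline\Q_p$-modules on $\sPerf_S$. It is a full subcategory of its condensed analog, with the same internal $\Hom$'s. Limits, colimits and tensor products are computed objectwise.

A presheaf $A$ of $\underline\Q_p$-modules on $\sPerf_S$ defines an enriched presheaf $\pi_*A$, whose value at $Y$ is the sheafification of $T\mapsto A(Y\times T)$. The functor $\pi_*$ is exact and symmetric monoidal, and
\begin{equation}\label{adj}
\R\uHom_S(\pi_*A,N)(T)\simeq\R\Hom_{\underline\Q_p}(A,N(-)(T)),\qquad N\in\stt_S,
\end{equation}
where the right side is computed in ordinary presheaves. In particular $\R\uHom_S(\underline\Q_p,N)\simeq\lim_YN(Y)$. The solidifications of the objects $\pi_*A\otimes\Z[T]$, with $A$ free on a representable presheaf, generate $\stt_S$.

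For $Y\in\sPerf_S$, it follows that
\begin{equation}\label{slice}
\R\Hhom_S(N,N')(Y)\simeq\R\uHom_Y(N|_Y,N'|_Y).
\end{equation}
Indeed, both sides turn colimits in $N$ into limits, and for the generators \eqref{adj} reduces this to the same identity for ordinary presheaves. The formula extends to modules over a ring in $\stt_S$, by reduction to free modules.

\subsubsection{Objectwise solidification}
Let $\mathbb B_I\in\stt_S$ be the ring $Y\mapsto\B_{Y,I}$, and let $\stt_{S,I}$ be its category of modules.

\begin{lemma}\label{local}
There are localizations $L$ and $L^+$ of $\stt_{S,I}$, compatible with tensor products, which are given at $Y$ by $L_Y$ and $L_{\B^+_{Y,I}}$ respectively.
\end{lemma}
\begin{proof}
The two cases are identical. Let $N$ be an enriched presheaf of condensed $\mathbb B_I$-modules, and let $\ell N(Y)$ be the underived completion of $N(Y)$ for the relevant analytic ring structure on $\B_{Y,I}$. The enrichment of $N$ amounts to compatible maps $N(Y\times T)\to\uHom(\Z[T],N(Y))$ \cite[Sec.~3.1.4]{CN}. Since $Y\times T$ is generated over $Y$ by the empty set, the $\B_{Y\times T,I}$-module $\uHom(\Z[T],\ell N(Y))$ is complete. So these maps extend uniquely to $\ell N$, and uniqueness gives their compatibilities.

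We obtain an endofunctor $\ell$ of enriched modules with a map $\mathrm{Id}\to\ell$. The value at $Y$ of a projective generator is free over $\B_{Y,I}$ on a prodiscrete set \cite[Sec.~3.1.1]{CN}. It is thus a filtered colimit of modules $\B_{Y,I}[T]$, which are acyclic for completion. Hence the left derived functor of $\ell$ is objectwise the derived completion. That it is a localization compatible with tensor products can now be checked objectwise.
\end{proof}

For $M\in\sd(\sa_{S,I})$ put $\tau_IM=L^+(M\otimes_{\B_{S,I}}\mathbb B_I)$. This is the enriched presheaf $Y\mapsto M(Y)$ of \cite[Sec.~4.2.2]{CN}. By \eqref{pull}, we also have
\begin{equation}\label{L}
\tau_IM\simeq L(M\otimes_{\B_{S,I}}\mathbb B_I).
\end{equation}
By definition, $\tau\sff$ is the equalizer of restriction and Frobenius, $\tau_{[1,p]}\sff_{[1,p]}\rightrightarrows\tau_{[1,1]}\sff_{[1,1]}$. So $\tau$ preserves colimits. It is lax symmetric monoidal and lax $\sd(\Q_p)$-linear, as the $\tau_I$ are, and this structure defines $c_{\sff,\sg}$ and \eqref{internal}. Lemma \ref{pushlemma} gives $\tau j_{I,*}\simeq\tau_I$, and in particular $\tau\so_I\simeq\mathbb B_I$.

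\subsection{Strictly totally disconnected bases}
\begin{proposition}\label{key}
Let $S\in\sPerf_C$. For every $\sg\in\QCoh(X_S)$, the map $c_{\so(1),\sg}$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Write $B=\B_{S,I}$ and let $M\in\sd(\sa_{S,I})$. For an abelian presheaf $A$ on $\sPerf_S$, define $\{A,M\}\in\sd(B)$ by
$$\{A,M\}(T)=\R\Hom_\Z(A,M(-)(T)).$$
We have $\tau\so(1)\simeq\pi_*\mathbb U$, where $\mathbb U(Y)=H^0(X_Y,\so(1))$ is the multiplicative group $1+R_Y^{\circ\circ}$ (\cite[Th.~1.1(3)]{CN}, \cite[Prop.~II.2.2, II.2.5]{FS}). Its subgroup $\mathbb D(Y)=1+\varpi R_Y^\circ$ is represented by the affinoid perfectoid space with Tate ring $R_S\langle x^{1/p^\infty}\rangle$ that is generated over $S$ by the empty set. As presheaves, $\mathbb U=\mathbb D[1/p]$ and $\underline\Q_p=\underline\Z_p[1/p]$. Hence $\{\mathbb U,M\}\simeq\{\mathbb D,M\}$ and $\{\underline\Q_p,M\}\simeq\{\underline\Z_p,M\}$.

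\smallskip
{\bf Step 1.} \emph{Breen--Deligne complexes.}
Let $A$ be $\underline\Z_p$ or $\mathbb D$. Its powers $A^r$ over $S$ are finite-dimensional and are generated over $S$ by the empty set. Theorem \ref{descent} over $A^r$ and formula \eqref{pull2} give
$$\{\Z[A^r],M\}\simeq M(A^r)\simeq M\otimes_B\B_{A^r,I}.$$
An abelian group $A$ has a functorial resolution by finite sums of groups $\Z[A^r]$ \cite[Th.~4.5]{Cond}. Apply it objectwise, and write it as the colimit of its stupid truncations. We find that $\{A,B\}$ is a complex $K_I^\bullet(A)$ in degrees $\ge0$ whose terms are finite sums of the $\B_{A^r,I}$, and that
\begin{equation}\label{BD}
\{A,M\}\simeq\lim_nM\otimes_B\sigma^{<n}K_I^\bullet(A).
\end{equation}

\smallskip
{\bf Step 2.} \emph{Change of coefficients.}
The complex $K_I^\bullet(\underline\Z_p)$ computes $\R\uHom_\Z(\Z_p,B)$. This is $B$, since $\Z_p$ is an idempotent solid ring. By \eqref{BD} and Corollary \ref{tot}, evaluation at $1$ gives $\{\underline\Q_p,M\}\simeq M$.

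Apply this over every $Y\in\sPerf_S$. For $N=M(-)(T)$, it shows that evaluation $\R\Hhom_\Z(\underline\Q_p,N)\to N$ is a quasi-isomorphism. Its section $N\to\R\Hhom_\Z(\underline\Q_p,N)$, the unit of coinduction, is then one too. So $\Z$-linear and $\underline\Q_p$-linear derived maps into $N$ agree, and \eqref{adj} yields
\begin{equation}\label{coeff}
\R\uHom_S(\tau\so(1),\tau_IM)\simeq\{\mathbb U,M\}\simeq\{\mathbb D,M\}.
\end{equation}

\smallskip
{\bf Step 3.} \emph{The complex $K_I^\bullet(\mathbb D)$.}
For $J\subset I$, the restriction functor $L_{f_J}L_{g_J}$ commutes with limits, so it takes $K_I^\bullet(\mathbb D)$ to $K_J^\bullet(\mathbb D)$. These complexes are also compatible with Frobenius. They therefore define a sheaf $\mathcal K\in\QCoh(X_S)$. By \eqref{coeff},
$$\R\Gamma(X_S,\mathcal K(n))\simeq\R\uHom_S(\tau\so(1),\tau\so(n)).$$
The tautological maps $\mathbb U\to\mathbb B_I$ define a map $\so(-1)\to\mathcal K$. After twisting by $\so(n)$ and taking cohomology, it becomes $c_{\so(1),\so(n)}$. This is a quasi-isomorphism by the case of perfect complexes \cite[Th.~1.1(2)]{CN}. By Lemma \ref{ample}, $\so(-1)\simeq\mathcal K$. In other words, $B\to K_I^\bullet(\mathbb D)$ is a quasi-isomorphism.

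Corollary \ref{tot} now applies to \eqref{BD} and gives $M\simeq\{\mathbb D,M\}$. By \eqref{coeff}, this is the proposition for $\sg=j_{I,*}M$. The general case follows from \eqref{triangle}.
\end{proof}

\begin{theorem}\label{std}
Let $S\in\sPerf_C$. For all $\sff,\sg\in\QCoh(X_S)$, the map $c_{\sff,\sg}$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
{\bf Step 1.} \emph{Nuclear $\sff$.}
Fix $\sg$. The class of $\sff$ for which the claim holds is stable under colimits and shifts. It contains $\so$, as $\tau\so\simeq\underline\Q_p$, and it contains $\so(1)$ by Proposition \ref{key}. By \ref{S3}, $c_0\otimes\tau\sff\simeq\tau(c_0\otimes\sff)$, so the class is stable under $c_0\otimes-$. By Corollary \ref{gen}, it contains $\Nuc(X_S)$.

\smallskip
{\bf Step 2.} \emph{Arbitrary $\sff$.}
By \eqref{triangle}, we may assume that $\sff=j_{I,*}M$ and $\sg=j_{J,*}M'$. Consider the coinduced module $H=\R\Hhom_S(\mathbb B_I,\tau\sg)\in\stt_{S,I}$. We claim that $H$ is $L$-local. The sheaf $\so_I$ is nuclear, so \eqref{slice} and Step 1 over $Y$ give
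$$H(Y)\simeq\R\uHom_{X_Y}(\so_I,\sg_Y)\simeq\bigoplus_n\R\uHom_{\B_{Y,J}}\big(\varphi^n_*\B_{Y,I\cap p^{-n}J},M'(Y)\big).$$
An element $w\in W(R_Y^+)$ acts on $H(Y)$ through $\so_I$. On each summand it therefore acts as a Frobenius translate of $w$, viewed in $\B^+_{Y,J}$. Each summand is $\B^+_{Y,J}$-solid, because $M'(Y)$ is. Hence $H(Y)$ is $w$-solid, which proves the claim.

For $N\in\stt_{S,I}$ we have $\R\uHom_S(N,\tau\sg)\simeq\R\uHom_{\mathbb B_I}(N,H)$. So $\R\uHom_S(-,\tau\sg)$ inverts the map $N\to LN$.

Write $B=\B_{S,I}$. By Lemma \ref{pushlemma}, $\sff\simeq M\otimes_B\so_I$. Lax linearity gives a $\mathbb B_I$-linear map
$$\theta:M\otimes_B\mathbb B_I\to\tau(M\otimes_B\so_I)\simeq\tau_IM,$$
whose value at $S$ is the identity of $M$. By \eqref{L}, it is the $L$-localization map. Now consider
$$\R\uHom_{X_S}(M\otimes_B\so_I,\sg)\xrightarrow{c_{\sff,\sg}}\R\uHom_S(\tau\sff,\tau\sg)\xrightarrow{\theta^*}\R\uHom_S(M\otimes_B\mathbb B_I,\tau\sg).$$
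We have just seen that $\theta^*$ is a quasi-isomorphism. The composite is $\R\uHom_B(M,c_{\so_I,\sg})$, a quasi-isomorphism by Step 1. Hence so is $c_{\sff,\sg}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $S$ be finite-dimensional.

\subsubsection{Solid sheaves}
By \eqref{triangle}, we may assume that $\sg=j_{J,*}M$. Then $c_{\sff,\sg}$ factors as
$$\R\uHom_{\B_{S,J}}(\sff_J,M)\xrightarrow{\alpha_S}\R\uHom_{\mathbb B_J}(\tau_J\sff_J,\tau_JM)\xrightarrow{\beta_S}\R\uHom_S(\tau\sff,\tau_JM).$$
Since $\tau_JM$ is $L^+$-local, the middle term is $\R\uHom_{\B_{S,J}}(\sff_J,\lim_YM(Y))$. So $\alpha_S$ is a quasi-isomorphism by Theorem \ref{descent}. Theorem \ref{std} then shows that $\beta_Y$ is one for each $Y\in\sPerf_S$. By \eqref{slice}, $\beta_S$ is the limit of the $\beta_Y$. Hence $c_{\sff,\sg}$ is a quasi-isomorphism.

The description of $\R\Hhom_S(\tau\sff,\tau\sg)(Y)$ follows from \eqref{slice} and Theorem \ref{std}. It shows that \eqref{internal} is a quasi-isomorphism whenever $\R\Hhom_{X_S}(\sff,\sg)$ commutes with pullback to every $X_Y$. To check this for compact $\sff$, we may assume by Corollary \ref{gen} that $\sff=\Q_p[T]^\Box\otimes\so(n)$. The functor $\R\uHom(\Z[T],-)$ commutes with every $L_\Sigma$ and, by \ref{S3}, with tensoring by Banach modules. So $\R\Hhom_{X_S}(\sff,\sg)_I\simeq\R\uHom(\Z[T],\sg(-n)_I)$, and this commutes with \eqref{pull}. Claim (1) is proved.

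\subsubsection{Nuclear sheaves}
The functor $\R\pi_*$ is fully faithful and commutes with internal $\Hom$'s over any base \cite[Sec.~4.1.1]{CN}. For nuclear $\sff$, the sheaf $\R\tau'_*\sff$ is given on the basis $\sPerf_S$ by $Y\mapsto\tau\sff(Y)(*)$. The natural map $\R\pi_*\R\tau'_*\sff\to\tau\sff$ is a quasi-isomorphism, as it is one over each $Y\in\sPerf_S$ \cite[Sec.~4.2.3]{CN}. So $\R\tau'_*$ is fully faithful by claim (1).

This functor preserves colimits, since $\tau$, evaluation at $*$ and sheafification do. It sends $c_0\otimes\so$ to $\underline{c_0}$ and $c_0\otimes i_{\infty,*}\so_S$ to $c_0\widehat\otimes_{\Q_p}\mathbb G_a$. Claim (2) now follows from Corollary \ref{gen}.

For claim (3), it remains to show that $\sff$ is nuclear if $\tau\sff$ is in the image of $\R\pi_*$. By claim (1), $\tau(\sff(n))\simeq\R\Hhom_S(\tau\so(-n),\tau\sff)$, so $\tau(\sff(n))$ is in this image too. Objects $N$ in this image are rigid \cite[Sec.~3.2.8]{CN}: the structure maps $N(Y\times T)\to\R\uHom(\Z[T],N(Y))$ are quasi-isomorphisms. With $V_Y=\R\Gamma(X_Y,\sff_Y(n))$, this says that
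$$\scc(T,\Q_p)\otimes V_Y\xrightarrow{\sim}\R\uHom(\Z[T],V_Y),\qquad Y\in\sPerf_S.$$
Pass to the limit over $Y$, using Theorem \ref{descent} for $\sff(n)$ and for $\scc(T,\Q_p)\otimes\sff(n)$. We find that $\R\Gamma(X_S,\sff(n))$ is nuclear for all $n$. By Lemma \ref{ample}, $\sff$ is nuclear.\qed

\subsection{Two counterexamples}
\begin{example}\label{cube}
(\emph{An infinite-dimensional base.}) We imitate the non-hypercomplete sheaf on the Hilbert cube \cite[6.5.4.8]{HTT}. Let $Z=\Spa C\langle x^{1/p^\infty}\rangle$, and let $S$ be the product of countably many copies of $Z$. Put $V_1=\{|x|\le|p^2|\}$ and $V_2=\{|x|=1\}$. Define
$$\omega=\mathrm{Cone}\big(\so(Z)\to\so(V_1)\times\so(V_2)\big),\qquad u:\so(Z)\to\omega,\quad1\mapsto(1,0).$$
The map $u$ is null on $\{|x|\le|p|\}$, which misses $V_2$, and on $\{|x|\ge|p|\}$, which misses $V_1$. This cover splits over any $Y\in\sPerf_Z$, so $u$ becomes null over $Y$. Consider the nuclear $\so(S)$-module
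$$\Omega=\colim_n\Omega_n,\qquad\Omega_n=\mathrm{pr}_1^*\omega\otimes_{\so(S)}\cdots\otimes_{\so(S)}\mathrm{pr}_n^*\omega,$$
with transition maps given by the $\mathrm{pr}_n^*u$. Its pullback to any $Y\in\sPerf_S$ is a colimit along null maps, hence zero.

On the other hand, the difference of the constant terms on $V_1$ and $V_2$ defines a $C$-linear map $\lambda:\omega\to C$ with $\lambda(u(1))=1$. Tensor $\lambda^{\otimes n}$ with the constant term in the remaining variables. This gives a map $\Omega_n\to C$ sending the image of $1\in\Omega_0$ to $1$. So $1$ survives in the colimit, and $\Omega\ne0$. Thus $i_{\infty,*}\Omega$ is a nonzero nuclear sheaf on $X_S$ that is killed by $\R\tau_*$.
\end{example}

\begin{example}\label{dual}
(\emph{A non-compact source.}) Let $S=\Spa C$, $\sff=c_0\otimes\so$ and $\sg=\so$. Both sheaves are nuclear, so the target of \eqref{internal} is in the image of $\R\pi_*$. If \eqref{internal} were a quasi-isomorphism, $\R\Hhom_{X_S}(\sff,\sg)$ would be nuclear by Theorem \ref{main}(3). So would be its cohomology $\R\uHom_{\Q_p}(c_0,\Q_p)$. Banach spaces are flat \cite[Sec.~3]{RR}, so both functors in the criterion \ref{S3} are $t$-exact, and $\uHom_{\Q_p}(c_0,\Q_p)=(\prod_{\bf N}\Z_p)[1/p]$ would be nuclear. But this space is compact and infinite-dimensional, whereas compact nuclear objects are perfect \cite[Sec.~5]{And}. Hence \eqref{internal} is not a quasi-isomorphism.
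\end{example}

\end{document}
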